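\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ksc}{\kappa_{\rm SC}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{White Gaussian Samples Asymptotically Minimize the Scaled Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a real or complex $n\times m$ matrix with independent and identically distributed columns, and let $\ksc^2(X)=\sum_k\lambda_k/\lambda_1$, where $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of $XX^*$. For white Gaussian columns and fixed $m-n\ge0$, the variable $\ksc^2(X)/n^3$ has a limit law of Bessel type. We prove that this law is extremal. For every column distribution of bounded kurtosis, subject to a properness bound in the complex case, $\ksc^2(X)/n^3$ is asymptotically at least as large in the stochastic order. The covariance is arbitrary, the coordinates may be dependent, the distribution may be discrete, and no concentration of norms or of Hermitian quadratic forms is assumed. The proof rests on a dichotomy. Either the matrix is far worse conditioned than a Gaussian one, or a fresh sample is asymptotically elliptical on the null space of the previous samples. For isotropic columns with a negative moment bound, only the second case occurs, and the smallest eigenvalues have the Gaussian joint limit up to one scale factor.
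\end{abstract}

\begin{IEEEkeywords}
Condition number, dependent coordinates, hard edge, kurtosis, smallest eigenvalue, stochastic order, universality, Wishart matrix.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{T}{he} condition number of a matrix governs the accuracy with which a linear system can be solved. Since von Neumann and Goldstine \cite{vNG}, its typical size has been estimated by drawing the matrix at random. Let $\F$ be $\mathbb R$ or $\mathbb C$, let $X\in\F^{n\times m}$ with $\alpha=m-n\ge0$, and let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $XX^*$. The scaled condition number of Demmel \cite{Demmel} is given by
\begin{equation}
\ksc^2(X)=\frac{\sum_{k=1}^n\lambda_k}{\lambda_1},
\end{equation}
with the value $\infty$ if $\lambda_1=0$. It also serves as a blind test statistic in spectrum sensing \cite{ZL}.

Its distribution is well understood for Gaussian matrices. For standard Gaussian entries and fixed $\alpha$, the variable $\ksc^2(X)/n^3$ has a limiting cumulative distribution function $F_\alpha$ \cite{Edelman,DMC}. In the complex case,
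\begin{equation}\label{eq:bessel}
F_\alpha(t)=e^{-1/t}\det\big[I_{j-i}(2/\sqrt t)\big]_{i,j=1,\dots,\alpha},
\end{equation}
where $I_k$ is the modified Bessel function. For real square matrices, $F_0(t)=e^{-1/(2t)-1/\sqrt t}$. Dissanayake, Dharmawansa and Chen \cite{DDC} found the exact density for a single-spiked complex Gaussian model and showed that a spike of order $1/n$ leaves \eqref{eq:bessel} unchanged. The smallest eigenvalue for more general Gaussian covariances is treated in \cite{WG,HHN}.

Beyond the Gaussian case, Tao and Vu \cite{TV} proved that the limit law of $\lambda_1$ is universal for independent entries. Recent work on its lower tail \cite{HC,Haggblom} also starts from independent entries. Less is known when the coordinates of a column are dependent. There are tail estimates for square matrices \cite{AGLPT,GM}, and local spectral laws when quadratic forms concentrate \cite{FMPW,MM}. Under bounded kurtosis alone, which is a standard hypothesis in covariance estimation, the estimates of $\lambda_1$ in \cite{SV,KM} require $m$ to be a large multiple of $n$.

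This leaves a basic question: what does the Gaussian calculation say about data that are not Gaussian? The limit \eqref{eq:bessel} cannot hold in general. Independent random gains on the columns change its scale. If each column is a Gaussian vector in one of two complementary subspaces, chosen by a fair coin, then $XX^*$ is singular with probability tending to one.

We show that the Gaussian law is a universal bound. Let $\cC_n(L)$ be the class of column distributions in Definition~\ref{def:class}. In the real case its only requirement is that every linear functional have kurtosis at most $L$. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}\ \sup_{\cC_n(L)}\ \PP\big\{\ksc^2(X)\le n^3t\big\}\le F_\alpha(t)\qquad\text{for all }t>0 .
\end{equation}
The right side does not depend on $L$, and white Gaussian columns attain it. Thus no covariance and no dependence between coordinates improves any limiting quantile of the condition number. To our knowledge, no comparison of this kind was previously available.

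The reason is a structural result, Theorem~\ref{thm:dich}. On the event that $\ksc^2(X)=O(n^3)$, a fresh column projected onto the orthogonal complement of $n-k$ columns is close to a scale mixture of Gaussian vectors. For a uniformly random subspace, such a statement is classical \cite{DF}. Here the subspace is generated by the distribution itself.

The proof has four parts. First, the Welch bound \cite{Welch} makes a logarithmic potential, similar to the objective of Tyler's estimator \cite{Tyler}, almost monotone as columns are added. Second, the Efron--Stein inequality \cite{ES} shows that this potential can stabilize only if quadratic forms concentrate on the null space, after each sample is normalized. Concentration is therefore derived rather than assumed. Third, further columns contract every non-spherical part of the moment tensors. Finally, we return to $\lambda_1$ by sampling rows of the inverse, a device due to Tao and Vu \cite{TV}.

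Section II fixes the model and recalls the Gaussian results that we use. Section III contains finite-dimensional estimates. Section IV proves the dichotomy, the bound \eqref{eq:main} and a universality corollary. Section V concludes, and three longer proofs are given in the appendices.

\section{Preliminaries}
We write $|\cdot|$ for the Euclidean norm and $\hat y=y/|y|$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. A random vector is \emph{isotropic} if $\E xx^*=I$; no centering is assumed. The letter $C$ denotes constants that may change from line to line.

\begin{definition}\label{def:class}
Let $L\ge3$. A random vector $x\in\F^n$ with $0<\E|x|^4<\infty$ belongs to $\cC_n(L)$ if, with $x'$ an independent copy,
\begin{equation}\label{eq:class}
\E|x^TAx|^2\le L\,\E|x^TAx'|^2
\end{equation}
for every symmetric $A$ of rank one when $\F=\mathbb R$, and for every symmetric $A$ when $\F=\mathbb C$.
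\end{definition}

For $A$ of rank one, \eqref{eq:class} is the kurtosis bound
\begin{equation}\label{eq:kurt}
\E|v^*x|^4\le L\,(\E|v^*x|^2)^2,\qquad v\in\F^n .
\end{equation}
For isotropic $x$, the right side of \eqref{eq:class} is $L\|A\|_F^2$. The condition is preserved by linear maps, and it holds for the spiked model of \cite{DDC} at every spike strength. With a larger $L$, it is preserved by mixtures whose weights are bounded below. Real examples include log-concave vectors, four-wise independent signs, and polynomial maps of bounded degree applied to Gaussian vectors. The stronger requirement over $\mathbb C$ expresses properness; see Remark~\ref{rem:sharp}.

\begin{theorem}[\cite{RR,Szarek}]\label{thm:gauss}
Let $G\in\F^{k\times(k+\alpha)}$ be standard Gaussian, with $\alpha$ fixed. For each $j$, the $j$ smallest eigenvalues of $kGG^*$ converge jointly in distribution, as $k\to\infty$, to positive finite variables $\Lambda_1\le\dots\le\Lambda_j$. If $\alpha=0$, then $\|G^{-1}\|_F^2/k$ is bounded in probability.
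\end{theorem}

In this notation, $F_\alpha(t)=\PP\{1/\Lambda_1\le t\}$.

Call $x$ \emph{regular} if it has a density, its law is invariant under multiplication by scalars of modulus one, and $\E|x|^2=n$. No bound on the density will be used, and regularity will be removed from the main theorem by approximation.

Let $x_1,\dots,x_m$ be independent copies of a regular $x$, and write $X=[X_0\ X_1]$ with $X_0=[x_1\cdots x_n]$. Let $w_1,\dots,w_n$ be the columns of $(X_0^{-1})^*$, so that $w_i^*x_j=\delta_{ij}$ and $\sum_iw_iw_i^*=(X_0X_0^*)^{-1}$. For $1\le K\le n$, put
\[
V_K=\{x_1,\dots,x_{n-K}\}^\perp,\qquad \cF_K=\sigma(x_1,\dots,x_{n-K}),\qquad r_K(x)=|P_Kx|^2/K,
\]
where $P_K$ projects onto $V_K$. We call $K=\dim V_K$ the \emph{level}; it decreases as columns are revealed. The symbols $\E_x$ and $\PP_x$ integrate over a fresh sample $x$, with the columns held fixed. For a constant $c>0$, the event of interest is
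\[
\cE=\{X_0X_0^*\text{ has at most $\alpha$ eigenvalues smaller than }c/n\}.
\]
By interlacing, $\lambda_1\ge c/n$ implies $\cE$.

\begin{definition}
The vector $x$ is \emph{$\varepsilon$-elliptical} on $V_k$ if the $\PP_x$-law of $P_kx$ can be realized as $\rho\,T\tilde g$, where $T:\F^k\to V_k$ is a fixed invertible map, $\rho>0$ is a random scalar, and $\PP\{|\tilde g-g|>\varepsilon\}\le\varepsilon$ for a standard Gaussian vector $g$ independent of $\rho$.
\end{definition}

\section{Finite-Dimensional Estimates for the Null Spaces}
In this section $x$ is regular. The first two lemmas do not use bounded kurtosis. For $a>0$ and $k\ge2$, define
\[
\cB_k(a)=\big\{\PP_x\{|P_Kx|^2\le K^{-a}\}\le2K^{-1/4}\text{ for all }k\le K\le n\big\}.
\]
This event belongs to $\cF_k$ and increases with $k$. We omit $a$ when it is fixed.

\begin{lemma}\label{lem:tail}
We have $\PP(\cE\setminus\cB_k(5))\le Ck^{-1/4}$, where $C$ depends only on $\alpha$ and $c$.
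\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tail}.
\end{IEEEproof}

Next we introduce the potential. With $t_K=K^{-a-1}$ and $y=P_Kx$, let
\begin{align*}
\ell_K&=\E_x\log\frac{|y|^2+t_K}{K},& M_K&=\E_x\frac{yy^*}{|y|^2+t_K},\\
q_K&=1-\tr M_K=\E_x\frac{t_K}{|y|^2+t_K},& \Delta_K&=\|M_K-P_K/K\|_1\le2 .
\end{align*}
On $\cB_k$ we have $q_K\le3K^{-1/4}$ for $K\ge k$. The potential decreases whenever the directions of the projected samples are unevenly spread.

\begin{lemma}\label{lem:pot}
There are random variables $d_j$ and events $\cD_k$ with $\PP(\cD_k^c)\le Ck^{-1/2}$ such that, on $\cB_k\cap\cD_k$, we have $d_j\ge\Delta_j^2/(4j)$ for $j>k$ and
\begin{equation}\label{eq:pot}
\Big|\ell_{K'}-\ell_K-\sum_{K<j\le K'}d_j\Big|\le Ck^{-1/4},\qquad k\le K\le K'\le n .
\end{equation}
On the same event,
\begin{equation}\label{eq:potb}
-C\log k\le\ell_K\le Ck^{-1/4}\quad(k\le K\le n),\qquad \sum_{j>k}d_j\le C\log k .
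\end{equation}
The constants depend only on $a$.
\end{lemma}
\begin{IEEEproof}
Let $u$ be the unit vector along $P_jx_{n-j+1}$, so that $|P_{j-1}x|^2=|P_jx|^2-|u^*x|^2$. The inequalities $\log(1+s)\le s$ and $t_{j-1}-t_j\le Ct_j/j$ give
\[
\ell_j-\ell_{j-1}\ge u^*M_ju-\frac{Cq_j}{j}-\frac1{j-1}.
\]
Obtain $M'\le M_j$ by capping the eigenvalues of $M_j$ at $3/j$. Let $s_1,\dots,s_j$ be the eigenvalues of $jM_j$ on $V_j$, and put $\psi(s)=\min\{(s-1)^2,|s-1|\}$. Then $s\min\{s,3\}\ge2s-1+\psi(s)$ for $s\ge0$. The mean $\bar\psi$ of the $\psi(s_i)$ satisfies $\Delta_j\le\bar\psi+\bar\psi^{1/2}$, and hence $\bar\psi\ge\Delta_j^2/4$. Since $\E[uu^*|\cF_j]\ge M_j$,
\[
\E[u^*M'u\,|\,\cF_j]\ge\tr(M'M_j)\ge\frac{1-2q_j+\Delta_j^2/4}{j}.
\]
The variables $\xi_j=u^*M'u-\E[u^*M'u|\cF_j]$ are martingale differences as $j$ decreases, and $|\xi_j|\le3/j$. Let $\cD_k$ be the event that all sums of consecutive $\xi_j$ with $j>k$ have modulus at most $k^{-1/4}$. Kolmogorov's inequality bounds $\PP(\cD_k^c)$. Taking $d_j=\ell_j-\ell_{j-1}-\xi_j+Cj^{-5/4}$ proves the first claims. Finally, $\ell_n\le1/n$ by Jensen's inequality, and $\ell_k\ge-(a+2)\log k$. These give \eqref{eq:potb}.
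\end{IEEEproof}

Now suppose that $x\in\cC_n(L)$ is isotropic, with law $\mu$. Define the kernels
\[
R_K(x,y)=\frac{|x^*P_Ky|^2}{K}-r_K(x)r_K(y),\qquad H_K(x,y)=\chi_K(x)R_K(x,y)\chi_K(y),
\]
where $\chi_K=1/(1+r_K)$, and regard them as operators on real $L^2(\mu)$. If $S_h=\E_x[h(x)P_Kxx^*P_K]$ and $S_h^\circ$ is its traceless part on $V_K$, then
\begin{equation}\label{eq:form}
\langle h,R_Kh\rangle=\|S_h^\circ\|_F^2/K .
\end{equation}
Thus both operators are positive semidefinite. By duality, every traceless Hermitian $A$ on $V_K$ satisfies
\begin{equation}\label{eq:dual}
\E_x(\chi_K(x)\,x^*Ax)^2\le K\|H_K\|\,\|A\|_F^2 .
\end{equation}
So $\|H_K\|$ controls the concentration of quadratic forms. It is large when the samples fall into nearly separate populations. In that case, fluctuations in the population counts make $r_K$ change from one level to another. The next lemma makes this precise.

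\begin{lemma}\label{lem:static}
Let $x\in\cC_n(L)$ be regular and isotropic. Let $K,s,b\ge2$ be integers with $K'=sK+b\le n$, and let $\cB\in\cF_{K'}$. Then
\begin{multline}\label{eq:static}
\E\big[\one_{\cB}\|H_{K+1}\|^3\big]\le C\Big(\frac K{\sqrt b}\,\|\one_{\cB}(r_K-r_{sK})\|_{L^{4/3}}+\frac1s+\frac{\sqrt{K'}}K\\
+\E\big[\one_{\cB}(\Delta_{K+1}+q_{K+1})\big]\Big).
\end{multline}
Here $C$ depends only on $L$, and the $L^{4/3}$ norm integrates over both the columns and the fresh sample.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:static}.
\end{IEEEproof}

\section{Asymptotic Characterization of $\ksc^2(X)$}
\subsection{The Dichotomy}
We first find a level at which quadratic forms concentrate.

\begin{lemma}\label{lem:gap}
Consider a sequence of regular isotropic vectors in $\cC_n(L)$, with $n\to\infty$, along which $\PP(\cB_k(a))$ converges for every $k$. Fix $k_0$, $N_0$ and $\gamma>0$. For all large $n$ there is a nonrandom $N\in[N_0,n]$ with $\PP(\cB_{k_0}\cap\{\|H_N\|>\gamma\})\le\gamma$.
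\end{lemma}
\begin{IEEEproof}
Apply Lemma~\ref{lem:static} with $b=\lceil\delta K^2\rceil$ and $\cB=\cB_{K'}\supset\cB_{k_0}$. Fix $s$ large and $\delta$ small. The second and third terms of \eqref{eq:static} are then small for all large $K$. It remains to make the other two arbitrarily small with $s$ and $\delta$ fixed.

Let $\tau>0$. The limits of $\PP(\cB_k)$ increase with $k$. We may therefore choose $k\ge\max\{k_0,N_0,\tau^{-4}\}$ such that, for every fixed $k'$, we have $\PP(\cB_{k'}\setminus\cB_k)\le\tau$ for large $n$. Put
\[
Z_K=\one_{\cB_k\cap\cD_k}\Big(\sum_{K<j\le sK}d_j+\Delta_{K+1}^2+\Delta_{sK}^2\Big).
\]
Lemma~\ref{lem:pot} gives $\sum_{k\le K\le n/s}Z_K/K\le Cs\log k$. As the harmonic series diverges, $\E Z_K\le\tau$ for some $K\ge k$ that is bounded independently of $n$. For this $K$ and large $n$, the event $\cB\setminus(\cB_k\cap\cD_k)$ has probability at most $C\tau$. Hence the last term of \eqref{eq:static} tends to zero with $\tau$.

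For the first term, let $Q(x)=s(|P_Kx|^2+t_K)/(|P_{sK}x|^2+t_{sK})$. Then
\begin{align*}
\E_xQ&=s\tr(P_KM_{sK})+s^{a+2}q_{sK}\le1+s\Delta_{sK}+s^{a+2}q_{sK},\\
\E_x\log Q&=\ell_K-\ell_{sK}.
\end{align*}
By \eqref{eq:pot}, the mean of $\one_{\cB_k\cap\cD_k}(Q-1-\log Q)$ tends to zero with $\tau$. Thus $\one_{\cB}(Q-1)$, and with it $\one_{\cB}(r_K-r_{sK})$, tends to zero in probability. The latter is bounded in $L^2$ by \eqref{eq:kurt}, so it tends to zero in $L^{4/3}$. Take $N=K+1$.
\end{IEEEproof}

Below such a level, all marginals become Gaussian. The next lemma tolerates a small fraction of arbitrary samples. It is important that this fraction does not depend on the kurtosis constant.

\begin{lemma}\label{lem:moments}
For every integer $J\ge2$ there are $\theta>0$ and a sequence $K_*(N)\to\infty$ with the following property. Given $L'$ and $\tau>0$, there are $\delta>0$ and $N_0$ such that the following holds for $N\ge N_0$.

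Let $z\in\cC_N(L')$ be isotropic and almost surely nonzero, with
\begin{equation}\label{eq:conc}
\Var(z^*Az)\le\delta N\|A\|_F^2\quad\text{for all Hermitian }A .
\end{equation}
Let $h\in[0,1]$ be a random variable defined jointly with $z$. Let $\zeta_1,\zeta_2,\ldots\in\F^N$ be independent and identically distributed with a density, and suppose that the law of $\hat\zeta_1$ dominates $1-\theta$ times the law of $\hat z$. Put $U_K=\{\zeta_1,\dots,\zeta_{N-K}\}^\perp$. With probability at least $1-\tau$ there is an event $\cG$ for $z$, not depending on $h$ and invariant under unit scalars, such that $\PP_z(\cG)\ge1-\tau$ and
\[
\Big|\E_z\big[h\one_{\cG}|v^*z|^{2j}\big]-\E h\cdot\E|g_1|^{2j}\Big|\le\tau
\]
for all $j\le J$ and all unit vectors $v\in U_{K_*(N)}$. Here $g_1$ is a standard Gaussian scalar.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:moments}.
\end{IEEEproof}

\begin{theorem}\label{thm:dich}
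Fix $L,\alpha,c,k$ and $\varepsilon>0$. For all sufficiently large $n$ and every regular $x\in\cC_n(L)$, there is an event $\mathcal R\in\cF_k$ with $\PP(\cE\setminus\mathcal R)\le\varepsilon$ on which $x$ is $\varepsilon$-elliptical on $V_k$. For isotropic $x$, the same holds with $\cB_{k_0}(a)$ in place of $\cE$, for any fixed $k_0$ and $a$.
\end{theorem}
\begin{IEEEproof}
\emph{The isotropic statement.} It suffices to treat a sequence of distributions. Pass to a subsequence to which Lemma~\ref{lem:gap} applies.

By the method of moments and the Cram\'er--Wold theorem, there are $J$ and $\tau'>0$ with the following property. Suppose that a vector in $\F^k$ is invariant in law under unit scalars, and that its absolute moments of orders $2,4,\dots,2J$ in every unit direction are within $\tau'$ of the Gaussian ones. Then it can be coupled to within $\varepsilon/2$ of a standard Gaussian vector, except with probability $\varepsilon/4$.

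Take $\theta$ from Lemma~\ref{lem:moments}, and decrease it so that $\theta\le\min\{\varepsilon/8,1/(4L)\}$. Increase $k_0$ so that $\PP(\cD_{k_0}^c)\le\varepsilon/4$. On $\cB_{k_0}\cap\cD_{k_0}$ we have $\ell_N\ge-C\log k_0$ and $\E_xr_N=1$ for all $N\ge k_0$. Hence there is $\eta>0$, independent of $n$ and $N$, such that
\begin{equation}\label{eq:omega}
\Omega=\{x:\eta\le r_N(x)\le1/\eta\}\quad\text{has}\quad\PP_x(\Omega)\ge1-\theta
\end{equation}
whenever $N\ge\max\{k_0,1/\eta\}$.

Condition on $\cF_N$ and assume \eqref{eq:omega}. Let $z_0$ be $P_Nx/\sqrt{r_N(x)}$ conditioned on $\Omega$, and let $S=\E z_0z_0^*$. By \eqref{eq:kurt} and the Cauchy--Schwarz inequality, $\E_x[\one_\Omega|v^*x|^2]\ge1-\sqrt{L\theta}\ge1/2$ for unit $v$. The eigenvalues of $S$ on $V_N$ therefore lie in $[\eta/2,2/\eta]$. Consequently $z=S^{-1/2}z_0$ is isotropic and belongs to $\cC_N(L')$, where $L'$ depends only on $L$ and $\eta$. As $|z_0|^2=N$, only the traceless part of $S^{-1/2}AS^{-1/2}$ contributes to $\Var(z^*Az)$. So \eqref{eq:dual} gives
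\[
\Var(z^*Az)\le C_\eta N\|H_N\|\,\|A\|_F^2 .
\]
Given $\tau$, take $\delta$ and $N_0$ from Lemma~\ref{lem:moments}. Lemma~\ref{lem:gap} supplies an $N\ge N_0$ with $K_*(N)\ge k$ such that \eqref{eq:omega} and \eqref{eq:conc} hold on $\cB_{k_0}$, outside an event of probability $\varepsilon/2$. The vectors $\zeta_i=S^{-1/2}P_Nx_{n-N+i}$ satisfy the domination hypothesis, and $U_K=S^{1/2}V_K$.

Partition $[\eta,1/\eta]$ into $p$ short intervals, with $p$ depending only on $\eta,k,\varepsilon$. Apply Lemma~\ref{lem:moments} with $h$ the indicator that $r_N(x)$ lies in each interval in turn. Let $\mathcal R$ be the event that its hypotheses and all $p$ conclusions hold. If $\tau$ is small in terms of $p,\tau',J,\varepsilon$, then $\PP(\cB_{k_0}\setminus\mathcal R)\le\varepsilon$.

On $\mathcal R$, condition the fresh sample on $\cG$ and on any interval of probability at least $\varepsilon/(8p)$. The projection $z'$ of $z$ onto $U_k$ then admits the Gaussian coupling described above. Moreover, $P_kx=\sqrt{r_N(x)}\,Tz'$ for a fixed invertible $T$. Let $\rho^2$ be the left endpoint of the interval. On the remaining outcomes, take $\rho=1$ and an independent $g$. Then $g$ is independent of $\rho$, and $\tilde g=T^{-1}P_kx/\rho$ is as required if the intervals are short enough.

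\emph{The general statement.} Work on $\cB_{k_0}(5)\cap\cD_{k_0}$ with $k_0$ large. By Lemmas~\ref{lem:tail} and~\ref{lem:pot}, this event contains $\cE$ up to probability $Ck_0^{-1/4}$. Let $K\ge k_0$, $y=P_Kx$ and $\sigma=\E_x|y|^2$. From \eqref{eq:kurt} we get $\E_x|y|^4\le L\sigma^2$, so the Paley--Zygmund inequality gives $\PP_x\{|y|^2\ge\sigma/2\}\ge1/(4L)$. By \eqref{eq:potb},
\[
\frac{\log(\sigma/2)}{4L}\le\E_x\log(1+K^6|y|^2)=\ell_K+7\log K\le1+7\log K .
\]
Thus $\sigma\le K^{40L}$. Let $\Sigma=\E xx^*$. For the whitened samples $\Sigma^{-1/2}x_i$, the squared projection of a fresh sample at level $K$ is
\[
\sup_{0\ne v\in V_K}\frac{|v^*x|^2}{v^*\Sigma v}\ge\frac{|y|^2}{\sigma}.
\]
The whitened samples therefore satisfy $\cB_{k_0}(5+40L)$. Ellipticity is unchanged by whitening, so the isotropic statement completes the proof.
\end{IEEEproof}

\subsection{Extremality of the Gaussian Law}
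\begin{theorem}\label{thm:main}
Fix $L\ge3$, an integer $\alpha\ge0$ and $t>0$. Let $X\in\F^{n\times(n+\alpha)}$ have independent columns distributed as $x$. Then
\[
\limsup_{n\to\infty}\ \sup_{x\in\cC_n(L)}\PP\big\{\ksc^2(X)\le n^3t\big\}\le F_\alpha(t).
\]
\end{theorem}
\begin{IEEEproof}
\emph{Reduction.} Expanding \eqref{eq:class} shows that the class is preserved by adding an independent multiple of a standard Gaussian vector. For each $n$ this multiple can be arbitrarily small. Since $\ksc$ is continuous at matrices of full rank and $F_\alpha$ is right-continuous, we may assume that $x$ has a density. Random phases on the columns and a common scale factor do not change $\ksc$. So it suffices to treat a sequence of regular vectors.

As $\E|x|^4\le Ln^2$, we have $\|X\|_F^2/n^2\to1$ in probability. Up to probability $o(1)$, the event in the theorem therefore implies $n\lambda_1\ge(1-o(1))/t$, and hence $\cE$ with $c=1/(2t)$.

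Below, $o_P$ and $O_P$ refer to the limit $n\to\infty$ followed by $k\to\infty$, on the event $\cE$. We construct a standard Gaussian $G=[G_0\ G_1]\in\F^{k\times(k+\alpha)}$ such that, for each small $\varepsilon>0$,
\begin{equation}\label{eq:goal}
\frac1{n\lambda_1}\ge\frac{1-C\varepsilon-o_P(1)}{k\lambda_{\min}(GG^*)} .
\end{equation}
Together with Theorem~\ref{thm:gauss}, this proves the claim.

\emph{Coupling.} Apply Theorem~\ref{thm:dich} with an error tending to zero as $n\to\infty$. On an enlarged probability space, and with $V_k$ identified isometrically with $\F^k$, we can write
\[
P_kx_i=\rho_iA^{1/2}\tilde g_i,\qquad n-k<i\le m .
\]
Here $A>0$ is $\cF_k$-measurable, and the $\rho_i$ are conditionally independent and identically distributed. The $\tilde g_i$ approach the columns $g_i$ of a Gaussian matrix $G$ that is independent of $\cF_k$ and of the $\rho_i$. Rescale $\rho$ so that $\tr A^{-1}=k$.

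Let $u$ be a unit eigenvector for $\lambda_{\min}(GG^*)$, and put
\[
\gamma=u^*A^{-1}u,\qquad \vartheta_i=\min\{\rho_i^{-2},k^{1/8}\},\qquad \bar\vartheta=\frac1k\sum_{i\in I}\vartheta_i,
\]
where $I=\{n-k+1,\dots,n\}$. The direction of $u$ is uniform, so $\gamma$ and $1/\gamma$ are $O_P(1)$.

\emph{The scale.} We claim that
\begin{equation}\label{eq:scale}
\bar\vartheta\gamma\ge1-C\varepsilon-o_P(1).
\end{equation}
For $B>0$, let $\sigma(B)$ be its trace after capping the eigenvalues at the $\lceil\varepsilon k\rceil$-th largest. Chebyshev's inequality for the capped form shows that $g^*Bg\ge(1-\varepsilon)\sigma(B)$, except with probability $O(\varepsilon^{-3}/k)$. The same holds for $\tilde g$ as $n\to\infty$, uniformly in $B$. The Cauchy--Schwarz inequality, applied to the eigenvalues capped in neither $A$ nor $A^{-1}$, gives
\[
\sigma(A)\sigma(A^{-1})\ge(k-2\lceil\varepsilon k\rceil)^2 .
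\]
With probability tending to one, $\gamma\ge(1-2\varepsilon)\sigma(A^{-1})/k$. A fresh sample then satisfies
\begin{equation}\label{eq:rlower}
r_k(x)\ge(1-C\varepsilon)\rho^2/\gamma
\end{equation}
outside a set of $\PP_x$-measure $O(\varepsilon^{-3}/k)$.

For large $k$ and all $r>0$, we have $\min\{1/r,k^{1/9}\}\ge1-\log(r+k^{-7})$. Lemma~\ref{lem:tail} and \eqref{eq:potb}, with $a=5$, therefore give
\[
\E_x\min\{1/r_k,k^{1/9}\}\ge1-\ell_k\ge1-o_P(1).
\]
Insert \eqref{eq:rlower}, and note that $k^{1/9}\le\gamma k^{1/8}$ with probability tending to one. We obtain $\gamma\,\E[\vartheta_n|\cF_k]\ge1-C\varepsilon-o_P(1)$. As $\bar\vartheta$ is within $O_P(k^{-3/8})$ of this conditional mean, \eqref{eq:scale} follows. In particular, $1/\bar\vartheta=O_P(1)$.

\emph{Sampling the inverse.} Let $D$ be the $\alpha\times\alpha$ diagonal matrix with entries $|w_n|/|x_{n+l}^*w_n|$, and put $\psi_i=(w_i,DX_1^*w_i)\in\F^{n+\alpha}$. For every unit vector $e$,
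\begin{equation}\label{eq:var}
\frac1{\lambda_1}\ge e^*(XX^*)^{-1}e=\min_{X\xi=e}|\xi|^2\ge\min_{b\in\F^\alpha}\sum_{i\le n}|\psi_i^*(e,b)|^2 .
\end{equation}
Let $\bar\psi_i=\psi_i\min\{1,k^{1/8}/|\psi_i|\}$. Given $X_1$, $x_n$ and the unordered set of the other columns, those indexed by $I\setminus\{n\}$ form a uniform sample without replacement. A variance computation gives
\begin{equation}\label{eq:sample}
\Big\|\frac1n\sum_{i\le n}\bar\psi_i\bar\psi_i^*-\frac1k\sum_{i\in I}\bar\psi_i\bar\psi_i^*\Big\|_F=O_P(k^{-1/4}).
\end{equation}

The $w_i$, $i\in I$, form the basis of $V_k$ dual to the $P_kx_i$. Hence $\rho_i\psi_i$ differs from the corresponding column $\phi_i$ of
\[
\Phi=\begin{bmatrix}A^{-1/2}\\ D'G_1^*\end{bmatrix}(G_0^{-1})^*
\]
by an error that vanishes in probability as $n\to\infty$; this uses $\|A^{-1}\|\le k$. Here $D'$ is diagonal with entries $|A^{-1/2}f|/|g_{n+l}^*f|$, where $f$ is the last column of $(G_0^{-1})^*$. Both $\|D'\|$ and $\|D'^{-1}\|$ are $O_P(1)$.

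With the factor $D'$ removed, $\Phi$ is invariant in law under right multiplication by unitary matrices (orthogonal ones if $\F=\mathbb R$). Its squared Frobenius norm has conditional mean $(1+\alpha)\|G_0^{-1}\|_F^2=O_P(k)$, given the singular values of $G_0$. It follows that $\max_i|\phi_i|^2=O_P(\log k)$. So, up to the vanishing error, $\bar\psi_i\bar\psi_i^*\ge\vartheta_i\phi_i\phi_i^*$ for all $i\in I$, with probability tending to one.

For a Haar matrix $U$ and a traceless Hermitian $B$, each entry of $UBU^*$ has mean square at most $C\|B\|_F^2/k^2$. Therefore
\begin{equation}\label{eq:haar}
\frac1k\Big\|\sum_{i\in I}\vartheta_i\phi_i\phi_i^*-\bar\vartheta\,\Phi\Phi^*\Big\|_F=O_P\Big(\frac1k\Big(\sum_{i\in I}\vartheta_i^2\Big)^{1/2}\Big)=o_P(1).
\end{equation}
Choose $e=A^{-1/2}u/\sqrt\gamma$ and put $y=A^{-1/2}e$, so that $u^*y=\sqrt\gamma$. Equations \eqref{eq:var}--\eqref{eq:haar} yield
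\[
\frac1{n\lambda_1}\ge\bar\vartheta\min_b\big\{Q(b)-o_P(1)(1+|b|^2)\big\},\qquad Q(b)=\frac1k|G_0^{-1}(y+G_1D'b)|^2 .
\]
We have $Q(0)=O_P(1)$. By Theorem~\ref{thm:gauss}, the $\alpha$ largest singular values of $G_0^{-1}$ are of order $\sqrt k$. Since $G_1$ is independent of $G_0$, it follows that $|b|^2\le O_P(1)(1+Q(b))$ uniformly in $b$. Finally,
\[
Q(b)+\frac{|D'b|^2}k\ge\frac{y^*(GG^*)^{-1}y}{k}\ge\frac{\gamma}{k\lambda_{\min}(GG^*)},
\]
and the right side is bounded below in probability. Combining these bounds with \eqref{eq:scale} proves \eqref{eq:goal}.
\end{IEEEproof}

\begin{remark}\label{rem:sharp}
White Gaussian columns show that $F_\alpha$ cannot be lowered. Over $\mathbb C$, the bound \eqref{eq:kurt} alone would not suffice. A real Gaussian vector satisfies it, yet $e^{-1/(2t)-1/\sqrt t}>e^{-1/t}$ for $t<1/4$.
\end{remark}

\begin{remark}
The detector studied in \cite{ZL,DDC} rejects for large $\ksc^2(X)$, with its threshold calibrated on white Gaussian noise. For fixed $m-n$, Theorem~\ref{thm:main} shows that its limiting rejection probability is at least the nominal level throughout $\cC_n(L)$. The test is thus asymptotically unbiased against all these alternatives. For the same reason, no noise model in the class makes the Gaussian threshold strictly conservative in the limit.
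\end{remark}

\subsection{Universality up to Scale}
Without a further assumption, a few very short or nearly parallel columns can determine $\lambda_1$. A negative moment excludes them.

\begin{corollary}
Fix $L$, $\alpha$ and $d$. Let $x\in\cC_n(L)$ be regular and isotropic, and suppose that $\E|Px|^{-3}\le L$ for every orthogonal projection $P$ of rank $d$. Then there are random variables $\Theta_n\in[1,C]$ such that, for every $j$, the vector $n\Theta_n(\lambda_1,\dots,\lambda_j)$ converges in distribution to $(\Lambda_1,\dots,\Lambda_j)$. In particular, the ratios $\lambda_j/\lambda_1$ have their Gaussian limit laws.
\end{corollary}
\begin{IEEEproof}
Split $V_k$ into blocks of dimension $d$. Convexity gives $\E_xr_k^{-3/2}\le C$ for $k\ge d$. Hence $\Theta=\E_x[1/r_k]$ lies in $[1,C]$, and $\cB_{k_0}(5)$ holds surely for a fixed $k_0$. Apply the isotropic statement of Theorem~\ref{thm:dich}. By \eqref{eq:kurt}, every limit of the conditional laws of $P_kx$ is isotropic. It is also elliptical, so it has the form $\rho g$, with $\E\rho^2=1$ and $\E\rho^{-3}\le C$. In this limit, $\Theta=(1+O(1/k))\E\rho^{-2}$.

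We next use a distance inequality from \cite{TV}. Let $I_0$ consist of the last $d-1$ indices of $X_0$. For $i\le n$ outside $I_0$, let $y_l$ be the projection of $x_l$ onto the orthogonal complement of the columns of $X_0$ not indexed by $I_0\cup\{i\}$. Expanding $y_i$ in the dual basis gives
\[
|w_i|\le\Big(1+\sum_{l\in I_0}|y_l||w_l|\Big)\Big/|y_i| .
\]
The $|w_l|$, $l\in I_0$, are bounded in probability by the preceding paragraph. Conditional independence bounds the third moment of $(1+\sum_{l\in I_0}|y_l|)/|y_i|$. Thus, with $\psi_i=(w_i,X_1^*w_i)$, the averages of $|\psi_i|^3$ over $i\le n$ and over $i\in I$ are $O_P(1)$.

The difference in \eqref{eq:sample} is therefore $o_P(1)$ even without truncation. Estimate \eqref{eq:haar} holds with $\vartheta_i=\rho_i^{-2}$, $A=I_k$ and $D'=\operatorname{diag}(\rho_{n+l})$. So $S=\sum_{i\le n}\psi_i\psi_i^*$ satisfies $S/n=\Theta\Phi\Phi^*/k+o_P(1)$. By the Woodbury identity,
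\[
(XX^*)^{-1}=S_{11}-S_{12}(I_\alpha+S_{22})^{-1}S_{21},
\]
and the analogous identity holds for $G$. The lower right block of $\Phi\Phi^*/k$ is bounded below in probability. Hence the terms $I_\alpha$ are negligible, $D'$ cancels, and
\[
n^{-1}(XX^*)^{-1}=\Theta\,k^{-1}(GG^*)^{-1}+o_P(1)
\]
in operator norm, with the Gaussian matrix acting on $V_k$. Let $k=k_n\to\infty$ slowly, and apply Weyl's inequality and Theorem~\ref{thm:gauss}.
\end{IEEEproof}

\section{Conclusions}
The Bessel law for the scaled condition number, derived for Gaussian models, bounds the limiting behaviour of every model in $\cC_n(L)$. Whenever such a model is conditioned on the Gaussian scale, its null spaces see only an elliptical distribution. The logarithmic potential then shows that the resulting scale is no better than the white one.

We have not obtained a rate of convergence, and $m-n$ is fixed throughout. We expect the real case of Theorem~\ref{thm:main} to hold without any kurtosis bound, but we have not proved this. Lemmas~\ref{lem:tail} and~\ref{lem:pot} do not use that bound, whereas Lemmas~\ref{lem:static} and~\ref{lem:moments} do.

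\appendices
\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}
Fix $2\le K\le n$, and put $t=K^{-5}$ and $p=\PP_x\{|P_Kx|^2\le t\}$. We prove that
\begin{equation}\label{eq:onelevel}
\PP(\cE\cap\{p\ge K^{-1/4}\})\le CK^{-1/4}.
\end{equation}
Since $p$ is nonincreasing in $K$, summation over dyadic $K>k/2$ then gives the lemma.

Let $I$ be the last $K$ indices of $X_0$, and put $y_j=P_Kx_j$ for $j\in I$. Call $j$ \emph{short} if $|y_j|^2\le t$. We bound, from both sides, the sum
\[
Y=\sum_{j\ne l\text{ short}}|\hat y_j^*\hat y_l|^2 .
\]

\emph{Lower bound.} Given $\cF_K$, the $y_j$ are independent copies of $y=P_Kx$. Let $M=\E_x[\one_{|y|^2\le t}\,\hat y\hat y^*]$ and $\sigma=\tr M^2\ge p^2/K$. The conditional mean of $Y$ is $K(K-1)\sigma$. The variable $\one_{|y|^2\le t}\,\hat y^*M\hat y$ has mean $\sigma$ and is at most $\sqrt\sigma$. So the conditional variance of $Y$ is at most $4K^3\sigma^{3/2}+2K^2\sigma$. If $p\ge K^{-1/4}$, Chebyshev's inequality gives $Y\ge\sqrt K/4$, except with probability $CK^{-1/4}$.

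\emph{Upper bound.} Let $E_0$ be the span of the eigenvectors of $X_0X_0^*$ with eigenvalues below $c/n$, and let $w_i'$ be the projection of $w_i$ onto $E_0^\perp$. Then $\|\sum_iw_i'w_i'^*\|\le n/c$, and $\dim E_0\le\alpha$ on $\cE$. Put $\nu_i=\max\{|w_i'|,(4t)^{-1/2}\}$. For $j\in I$, let $\epsilon_j$ be the length of the projection of $w_j'/\nu_j$ onto the span of $\{w_l':l\in I\setminus\{j\}\}$.

The index $j$ is exchangeable with the $n-K$ indices outside $I$. Hence
\[
\E\epsilon_j^2\le\frac{4tKn}{c(n-K+1)}\le\frac{4K^2t}{c}.
\]
Except with probability $64/(cK)$, we therefore have $\sum_j\epsilon_j^2\le1/(16K)$. Assume this and $\cE$.

Let $\Gamma$ be the Gram matrix of $(w_j/\nu_j)_{j\in I}$. By duality, $\Gamma^{-1}$ is the Gram matrix of $(\nu_jy_j)_{j\in I}$. The Gram matrix of the $w_j'/\nu_j$ has diagonal entries at most one, and its off-diagonal entries in row $j$ have modulus at most $\epsilon_j$. Its norm is thus at most $2$. The matrix $\Gamma$ exceeds it by a positive semidefinite matrix of rank at most $\alpha$. Therefore $\Gamma^{-1}\ge(I_K-\Pi)/2$ for a projection $\Pi$ of rank at most $\alpha$. It follows that
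\begin{equation}\label{eq:diag}
\nu_j^2|y_j|^2>1/4\quad\text{for all but at most $2\alpha$ indices }j .
\end{equation}
Every short index satisfying \eqref{eq:diag} lies in $I'=\{j\in I:\nu_j=|w_j'|\}$.

Let $B$ be the principal submatrix of $\Gamma^{-1}$ on $I'$. Then $B^{-1}$ is the Gram matrix of the $w_j/\nu_j$, $j\in I'$, after projection off the span of $\{w_l:l\in I\setminus I'\}$. Projecting off $E_0$ as well subtracts a positive semidefinite matrix of rank at most $\alpha$. What remains is the identity plus a matrix $O$ with $|O_{jl}|\le2\epsilon_j$, so that $\|O\|_F\le1/2$. Consequently $\|B\|\le2$, and $B$ is within $1+2\sqrt\alpha$ of the identity in Frobenius norm.

The short indices satisfying \eqref{eq:diag} thus contribute at most $16(1+2\sqrt\alpha)^2$ to $Y$. The Gram matrix of their unit vectors has norm at most $8$. So the pairs involving an exceptional index contribute at most $32\alpha+4\alpha^2$. Hence $Y\le C$, which is incompatible with $Y\ge\sqrt K/4$ for large $K$. This proves \eqref{eq:onelevel}.

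\section{Proof of Lemma~\ref{lem:static}}\label{app:static}
\emph{A stable test kernel.} Define $r,\chi,R,H$ as in Section III for an arbitrary subspace of dimension $j\ge2$. The kurtosis bound gives
\[
\|r\|_{L^2}\le\sqrt L,\qquad \|R(x,\cdot)\|_{L^2}\le2\sqrt L\,r(x),\qquad \|S_h\|\le\sqrt L\,\|h\|_{L^2}.
\]
The rows of $H$ are therefore bounded in $L^2$. So $H$ has bounded Hilbert--Schmidt norm, and the kernel of the operator $H^2$ is bounded by $4L$. Set
\[
T(x,y)=\chi(x)\,H^2(x,y)\,(1-\chi(y)).
\]
As $(1-\chi)/r=\chi$, the inner product in $L^2(\mu\otimes\mu)$ satisfies
\begin{equation}\label{eq:trace}
\big\langle R(x,y)/r(y),\,T\big\rangle=\tr H^3\ge\|H\|^3 .
\end{equation}

Use primes for the same objects on a hyperplane of the subspace, with unit normal $u$. From $(j-1)r'=jr-|u^*x|^2$ we get $\|r'-r\|_{L^2}\le C/j$. Compression to the hyperplane changes $\|S_h\|_F^2$ by at most $2\|S_h\|^2$, so $\|R'-R\|\le C/j$ by \eqref{eq:form}. Since $|\chi'-\chi|\,r'\le|r'-r|$, the kernel $(\chi'-\chi)(x)R'(x,y)$ has $L^2$ norm at most $C/j$. Now
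\[
H'-H=(\chi'-\chi)R'\chi'+\chi R'(\chi'-\chi)+\chi(R'-R)\chi
\]
has operator norm at most $C/j$. Hence $H'^2-H^2$ has Hilbert--Schmidt norm at most $C/j$, and $\|T'-T\|_{L^2}\le C/j$.

From now on, $T$ belongs to $V_{K+1}$, and $\bar T=\E[T|\cF_{K'}]$. Resampling one column replaces $V_{K+1}$ by another hyperplane of the same $(K+2)$-dimensional space. The Efron--Stein inequality, applied conditionally on $\cF_{K'}$ and integrated over $(x,y)$, gives
\begin{equation}\label{eq:es}
\E\|T-\bar T\|_{L^2}^2\le CK'/K^2 .
\end{equation}

\emph{The influence of one column.} Let $W_j(x,y)=|x^*P_jy|^2/|P_jy|^2$, and note that $\E_xW_j(x,y)=1$. Let $\Psi(x,y)=\bar T(x,y)-\E_y\bar T(x,y)$. This kernel is bounded by $8L$, is $\cF_{K'}$-measurable, and is centered in $y$.

Let $I$ consist of the $b$ indices $n-K'<i\le n-sK$. For $i\in I$ and $j\in\{K,sK\}$, omit $x_i$ from the columns defining $V_j$. The resulting projection $P$ is independent of $x_i$, and
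\[
|P_jx|^2=|Px|^2-|x^*Px_i|^2/|Px_i|^2 .
\]
Given $\cF_{K'}$, it has the law of $P_{j+1}$. Terms that do not involve $x_i$ vanish against $\Psi(x,x_i)$, so
\begin{multline*}
\E\,\E_x\Big[\one_{\cB}(r_K-r_{sK})(x)\sum_{i\in I}\Psi(x,x_i)\Big]\\
=-\frac bK\,\E\big[\one_{\cB}\langle W_{K+1},\Psi\rangle\big]+\frac b{sK}\,\E\big[\one_{\cB}\langle W_{sK+1},\Psi\rangle\big].
\end{multline*}
Given $x$ and $\cF_{K'}$, the sum over $I$ has independent, bounded and centered terms. Its $L^4$ norm is thus at most $C\sqrt b$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\big|\E[\one_{\cB}\langle W_{K+1},\Psi\rangle]\big|\le\frac{CK}{\sqrt b}\,\|\one_{\cB}(r_K-r_{sK})\|_{L^{4/3}}+\frac Cs .
\end{equation}

At level $K+1$ we have $W(x,y)=R(x,y)/r(y)+r(x)$. Let $\hat M$ be the second moment matrix of $P_{K+1}y/|P_{K+1}y|$. Then
\[
W-\E_yW=\frac{R(x,y)}{r(y)}-x^*\Big(\hat M-\frac{P_{K+1}}{K+1}\Big)x .
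\]
The matrix $\hat M-M_{K+1}$ is positive semidefinite with trace $q_{K+1}$. By isotropy, the last term therefore has $L^1$ norm at most $\Delta_{K+1}+q_{K+1}$. Finally, $\langle W,\Psi\rangle=\langle W-\E_yW,\bar T\rangle$ and $\|R(x,y)/r(y)\|_{L^2}\le2\sqrt L$. Use \eqref{eq:es} to replace $\bar T$ by $T$ against $R/r$. Then \eqref{eq:trace} and \eqref{eq:holder} give \eqref{eq:static}.

\section{Proof of Lemma~\ref{lem:moments}}\label{app:moments}
Let $\Pi_K$ project onto $U_K$. In this appendix, $r_K=|\Pi_Kz|^2/K$ and
\[
\omega_K=\sup\big\{\E_z(z^*Az)^2/K:\ A\text{ Hermitian on }U_K,\ \tr A=0,\ \|A\|_F=1\big\}.
\]
Set
\[
K_0=\lfloor\sqrt N\rfloor,\qquad K_{s+1}=\lfloor K_s^{1/(8J)}\rfloor,\qquad K_*=K_J,\qquad \theta=\frac{(8J)^{-J}}{32J}.
\]
Constants may depend on $J,L',\tau$, but not on $\delta$ or $N$. We use the maximal inequality for nonnegative supermartingales at most $J^2+2$ times. The constants are chosen so that the total failure probability is at most $\tau$.

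\emph{Step 1: Contraction.} A \emph{form} of degree $2j$ is a real homogeneous polynomial of that degree, of bidegree $(j,j)$ when $\F=\mathbb C$. Identify it with its tensor, which is symmetric (within each group of $j$ slots over $\mathbb C$). The Frobenius norm of the tensor bounds the form on the unit sphere. On $U_K$, every form has an orthogonal decomposition $p=T+|v|^2q$ with $T$ traceless, that is, harmonic. Write $[p]_K=\|T\|_F$. This is the distance from $p$ to the multiples of $|v|^2$, so $[p]_{K-1}$ is at most the norm of the restriction of $T$ to $U_{K-1}$.

Call level $K$ \emph{good} if $K\ge1/\gamma$, $\omega_K\le\gamma$ and $\|r_K-1\|_{L^2}\le\gamma$, where $\gamma$ is small in terms of $J,L',\tau$. Fix a good level, $j\le J$, and a traceless $T$ of norm one. Let $u$ be the unit normal of $U_{K-1}$ in $U_K$. Let $Q_a$ be the projection that extracts the component along $u$ in slot $a$. These projections commute. The loss of squared norm under restriction is therefore nonnegative, and it satisfies
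\[
1-\Big\|\prod_a(1-Q_a)T\Big\|_F^2\ge\sum_a\|Q_aT\|_F^2-\sum_{a<b}\|Q_aQ_bT\|_F^2 .
\]
To bound its mean from below, keep only the part of the law of $u$ that comes from $z$ on the event $\Omega=\{|r_K-1|\le\sqrt\gamma\}$. We have $\PP_z(\Omega^c)\le\gamma$, so $\E_z[\one_\Omega|v^*z|^2]\ge1-\sqrt{L'\gamma}$ for unit $v$. This bounds the first sum.

For the second sum, fix all indices except two. The resulting matrix is traceless, unless $\F=\mathbb C$ and the two slots lie in the same group. In the first case, use $\omega_K\le\gamma$ on its Hermitian and skew-Hermitian parts. In the second case, use \eqref{eq:class}. The mean loss is thus at least
\[
(1-\theta)\left(\frac{2j(1-\sqrt{L'\gamma})}{(1+\sqrt\gamma)K}-\frac{2j^2\max\{\gamma K,L'\}}{(1-\sqrt\gamma)^2K^2}\right)\ge\frac{2j(1-2\theta)}K
\]
for small $\gamma$. The same bound, with $j=J$, holds for the relative loss of $|\Pi_Ky|^{4J}$, for any fixed vector $y$. This follows from $1-(1-s)^{2J}\ge2Js-2J^2s^2$ and \eqref{eq:kurt}.

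Since $1-b/K\le(1-1/K)^b$ for $b\ge1$, the processes
\begin{equation}\label{eq:super}
K^{-2j(1-2\theta)}[p]_K^2\qquad\text{and}\qquad K^{4J\theta}\big(|\Pi_Ky|^2/K\big)^{2J}
\end{equation}
are supermartingales as $K$ decreases, when stopped at the first level that is not good. The form $p$ may depend on the samples revealed before the starting level.

\emph{Step 2: All levels $K\ge K_*$ are good.} Let $p(v)=\E_z|v^*z|^4$. With $z'$ an independent copy, $[p]_N^2\le\E|z^*z'|^4\le L'^2N^2$. As $4(1-2\theta)\ge3$, \eqref{eq:super} gives $[p]_K^2\le CK^3/N$, down to and including the first level that is not good.

Write $p=T+|v|^2\,v^*Bv$ on $U_K$. Contracting two slots gives
\[
\E_z\big[|\Pi_Kz|^2\,\Pi_Kzz^*\Pi_K\big]=
\begin{cases}\big((K+4)B+(\tr B)\Pi_K\big)/6,&\F=\mathbb R,\\ \big((K+2)B+(\tr B)\Pi_K\big)/4,&\F=\mathbb C.\end{cases}
\]
The left side is positive semidefinite with norm at most $L'K$. Hence $\tr B\ge0$ and $B\le6L'\Pi_K$. For traceless $A$, pairing $p$ with $A\otimes A$ gives
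\[
\E_z(z^*Az)^2=\langle T,A\otimes A\rangle+c_{\F}\tr(BA^2),
\]
where $c_{\mathbb R}=2/3$ and $c_{\mathbb C}=1/2$. So $\omega_K\le([p]_K+6L')/K$. Together with \eqref{eq:conc}, this gives
\begin{equation}\label{eq:om}
\omega_K\le\min\big\{\delta N/K,\ C\sqrt{K/N}+C/K\big\}\le C(\delta^{1/3}+1/K).
\end{equation}
For $K/2\le K''\le K$, the matrix $\Pi_{K''}/K''-\Pi_K/K$ is traceless, with squared Frobenius norm at most $1/K$. Hence
\begin{equation}\label{eq:rad}
\|r_{K''}-r_K\|_{L^2}\le\sqrt{\omega_K}.
\end{equation}
Also $\|r_N-1\|_{L^2}\le\sqrt\delta$ by \eqref{eq:conc}. Sum \eqref{eq:rad} over successive halvings, using the first bound in \eqref{eq:om}. This gives $\|r_K-1\|_{L^2}\le C(\delta^{1/6}+K^{-1/2})$. For small $\delta$ and large $N$, the first level that is not good must therefore lie below $K_*$.

\emph{Step 3: Moments of the radius.} Let $\cG=\{r_{K_0}\le2\}$, so that $\PP_z(\cG^c)\le\gamma^2$. Start the second process in \eqref{eq:super} at $K_0$ and integrate it over $y=z\in\cG$. For large $N$, we obtain
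\begin{equation}\label{eq:high}
\E_z[\one_{\cG}r_K^{2J}]\le CK_0^{4J\theta}\le K_*^{1/4},\qquad K_*\le K\le K_0 .
\end{equation}
In this range, \eqref{eq:om} gives $\omega_K\le CK^{-1/2}$, so $\|r_{K_*}-r_{K_0}\|_{L^2}\le CK_*^{-1/4}$. By the Cauchy--Schwarz inequality, $\E_z[\one_{\cG}r_{K_*}^J\one_{r_{K_*}>3}]\le CK_*^{-1/8}$. As level $K_*$ is good,
\begin{equation}\label{eq:radmom}
\big|\E_z[h\one_{\cG}r_{K_*}^j]-\E h\big|\le C\gamma+CK_*^{-1/8},\qquad j\le J .
\end{equation}

\emph{Step 4: Removing the harmonic parts.} Fix $1\le j\le J$, and now let $p(v)=\E_z[h\one_{\cG}|v^*z|^{2j}]$. Write $\Var_K$ for the variance on the unit sphere of $U_K$. By isotropy, $|\nabla p(v)|^2\le C\,\E_z[\one_{\cG}|v^*z|^{4j-2}]$. The Poincar\'e inequality on the sphere and \eqref{eq:high} give
\begin{equation}\label{eq:poin}
\Var_K(p)\le\frac CK\,\E_z[\one_{\cG}r_K^{2j-1}]\le CK^{-3/4},\qquad K_*\le K\le K_0 .
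\end{equation}
A harmonic form $T$ of degree $2i\ge2$ is orthogonal on the sphere to all polynomials of lower degree. Its mean square there is $(2i)!\,\|T\|_F^2/\prod_{l<2i}(K+2l)$ over $\mathbb R$, and $(i!)^2\|T\|_F^2/\prod_{l<2i}(K+l)$ over $\mathbb C$, with the products starting at $l=0$. So every form $q$ of degree $2i$ satisfies
\begin{equation}\label{eq:harm}
[q]_K^2\le CK^{2i}\Var_K(q).
\end{equation}

For $s=0,\dots,j$, we construct a form $q_s$ of degree $2(j-s)$, determined at level $K_s$, such that $|p-q_s|\le1/K_s$ on the unit sphere of $U_{K_s}$. Take $q_0=p$. Given $q_s$ with $i=j-s\ge1$, \eqref{eq:poin} and \eqref{eq:harm} give $[q_s]_{K_s}^2\le CK_s^{2i-3/4}$. By \eqref{eq:super},
\[
[q_s]_{K_{s+1}}^2\le CK_{s+1}^{2J}K_s^{4J\theta-3/4}\le CK_s^{-3/8}.
\]
On $U_{K_{s+1}}$, write $q_s=T+|v|^2q_{s+1}$. On its unit sphere, for large $N$,
\[
|p-q_{s+1}|\le K_s^{-1}+CK_s^{-3/16}\le1/K_{s+1}.
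\]
This completes the induction.

The form $q_j$ is a constant. Hence $p$ is within $2/K_*$ of its average on the unit sphere of $U_{K_*}$. That average equals $(1+O(1/K_*))\,\E|g_1|^{2j}\,\E_z[h\one_{\cG}r_{K_*}^j]$. The lemma now follows from \eqref{eq:radmom}, on choosing first $\gamma$, then $\delta$, and then $N_0$.

\begin{thebibliography}{99}
\bibitem{vNG} J. von Neumann and H. H. Goldstine, ``Numerical inverting of matrices of high order,'' \emph{Bull. Amer. Math. Soc.}, vol. 53, 1947.
\bibitem{Demmel} J. W. Demmel, ``The probability that a numerical analysis problem is difficult,'' \emph{Math. Comp.}, vol. 50, 1988.
\bibitem{ZL} Y. Zeng and Y.-C. Liang, ``Eigenvalue-based spectrum sensing algorithms for cognitive radio,'' \emph{IEEE Trans. Commun.}, vol. 57, 2009.
\bibitem{Edelman} A. Edelman, ``On the distribution of a scaled condition number,'' \emph{Math. Comp.}, vol. 58, 1992.
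\bibitem{DMC} P. Dharmawansa, M. R. McKay, and Y. Chen, ``Distributions of Demmel and related condition numbers,'' \emph{SIAM J. Matrix Anal. Appl.}, vol. 34, 2013.
\bibitem{DDC} P. Dissanayake, P. Dharmawansa, and Y. Chen, ``Distribution of the scaled condition number of single-spiked complex Wishart matrices,'' arXiv:2105.05307.
\bibitem{WG} T. Wirtz and T. Guhr, ``Distribution of the smallest eigenvalue in complex and real correlated Wishart ensembles,'' arXiv:1310.2467.
\bibitem{HHN} W. Hachem, A. Hardy, and J. Najim, ``Large complex correlated Wishart matrices: Fluctuations and asymptotic independence at the edges,'' arXiv:1409.7548.
\bibitem{TV} T. Tao and V. Vu, ``Random matrices: The distribution of the smallest singular values,'' \emph{Geom. Funct. Anal.}, vol. 20, 2010.
\bibitem{HC} H. He and G. Cheng, ``The smallest singular value of a random sign matrix: The Spielman--Teng conjecture,'' arXiv:2611.32090.
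\bibitem{Haggblom} C. E. H\"aggblom, ``Ultra-hard-edge universality under deterministic preconditioning,'' arXiv:2610.31143.
\bibitem{AGLPT} R. Adamczak, O. Gu\'edon, A. E. Litvak, A. Pajor, and N. Tomczak-Jaegermann, ``Condition number of a square matrix with i.i.d. columns drawn from a convex body,'' \emph{Proc. Amer. Math. Soc.}, vol. 140, 2012.
\bibitem{GM} M. Gregoratti and D. Maran, ``Least singular value and condition number of a square random matrix with i.i.d. rows,'' arXiv:2004.06757.
\bibitem{FMPW} Z. Fan, R. Ma, E. Paquette, and Z. Wang, ``Anisotropic local law for non-separable sample covariance matrices,'' arXiv:2602.17960.
\bibitem{MM} R. Ma and T. Misiakiewicz, ``The anisotropic local law for sample covariance matrices under quadratic-form concentration,'' arXiv:2609.09440.
\bibitem{SV} N. Srivastava and R. Vershynin, ``Covariance estimation for distributions with $2+\varepsilon$ moments,'' \emph{Ann. Probab.}, vol. 41, 2013.
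\bibitem{KM} V. Koltchinskii and S. Mendelson, ``Bounding the smallest singular value of a random matrix without concentration,'' arXiv:1312.3580.
\bibitem{DF} P. Diaconis and D. Freedman, ``Asymptotics of graphical projection pursuit,'' \emph{Ann. Statist.}, vol. 12, 1984.
\bibitem{Welch} L. R. Welch, ``Lower bounds on the maximum cross correlation of signals,'' \emph{IEEE Trans. Inf. Theory}, vol. 20, 1974.
\bibitem{Tyler} D. E. Tyler, ``A distribution-free $M$-estimator of multivariate scatter,'' \emph{Ann. Statist.}, vol. 15, 1987.
\bibitem{ES} B. Efron and C. Stein, ``The jackknife estimate of variance,'' \emph{Ann. Statist.}, vol. 9, 1981.
\bibitem{RR} J. A. Ram\'irez and B. Rider, ``Diffusion at the random matrix hard edge,'' \emph{Commun. Math. Phys.}, vol. 288, 2009.
\bibitem{Szarek} S. J. Szarek, ``Condition numbers of random matrices,'' \emph{J. Complexity}, vol. 7, 1991.
\end{thebibliography}
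\end{document}
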